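# Optimal rates and the sharp colour threshold in the fourth moment theorem for monochromatic subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Himwich and Mani proved a central limit theorem, with error exponent 1/20, for the number of monochromatic copies of a graph $H$ in a random $c$-colouring. They deduced a fourth moment theorem for $c\ge30$. We obtain the optimal exponent 1/2 and the optimal range $c\ge5$. We determine the colour threshold for every connected $H$: it is 2 for stars and 5 otherwise. We also give a fourth moment bound with an absolute constant, and a necessary and sufficient condition for asymptotic normality when $c\ge3$.

## 1. Introduction

Colour a finite set $V$ with independent uniform colours $X_v\in\mathbb Z_c$, where $c\ge2$. For $S\subseteq V$ with $|S|\ge2$, let $I_S$ be the indicator that $S$ is monochromatic. Given weights $a_S\ge0$, not all zero, put
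$$T=\sum_S a_SI_S,\qquad \sigma^2=\operatorname{Var}T,\qquad Z=\frac{T-\mathbb ET}{\sigma},\qquad r=\max\{|S|:a_S>0\}.$$
If $a_S$ is the number of copies of $H$ in a graph $G$ with vertex set $S$, then $T=T(H,G)$ is the number of monochromatic copies of $H$. Write
$$\kappa_3=\mathbb EZ^3,\qquad \kappa_4=\mathbb EZ^4-3,\qquad \mathrm d_K(Z)=\sup_x|\mathbb P(Z\le x)-\Phi(x)|.$$
For $u\ne v$ let $D_{uv}=\sum_{S\ni u,v}a_S$ and $d_{uv}=D_{uv}/\sigma$. Set $d_{uu}=0$ and $\mu=\max d_{uv}$.

### Previous results

A *good join* is a union of four copies of $H$ such that, however the copies are split into two nonempty groups, the two groups share at least two vertices. Let $N(\mathcal G_H,G)$ count the good joins in $G$. Let $N(\mathcal Q_2^H,G)$ count the unions of two copies sharing at least two vertices. For connected $H$, Das, Himwich and Mani [5] proved
$$\mathrm d_K(Z)\le K(r,c)\left(\frac{N(\mathcal G_H,G)}{N(\mathcal Q_2^H,G)^2}\right)^{1/20}\ \ (c\ge2),\qquad \mathrm d_K(Z)\le K(r,c)\,\kappa_4^{1/20}\ \ (c\ge30).$$
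They asked for the optimal lower bound on $c$ for a given $H$, and for an extension to $c\to\infty$.

For triangles, Bhattacharya, Fang and Yan [4] had shown that the fourth moment theorem holds exactly when $c\ge5$.

For $c=2$, Mani and Mikulincer [9] proved $\mathrm d_K(Z)\le K(|\kappa_4|+\mu^2)^{1/20}$. They obtained the exponent 1/12 when no vertex is influential, and the bound $K(|\kappa_4|+\mu^{1/2})^{1/5}$ for triangles. They conjectured that normality forces $\mu\to0$ when $c=2$, and asked whether normality with $c$ colours implies normality with more colours.

For edges, a four-cycle criterion for normality is proved in [3], growing $c$ is treated in [3, 6], and biased two-colourings are treated in [1].

### New results

For a nonnegative symmetric matrix $f$ with zero diagonal, let
$$C_4(f)=\sum_{u\ne w,\ v\ne x}f_{uv}f_{vw}f_{wx}f_{xu}.$$
Our error parameter is
$$\delta=\sum_{u,v}d_{uv}^4+C_4(d).$$

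**Theorem 1 (optimal rate).** For every $c\ge2$,
$$\mathrm d_K(Z)\le K(r,c)\,\delta^{1/2}.$$
Consequently, with constants $K=K(r,c)$:

- **(a)** $\mathrm d_K(Z)\le K\big(N(\mathcal G_H,G)/N(\mathcal Q_2^H,G)^2\big)^{1/2}$ for $T=T(H,G)$, connected $H$ and $c\ge2$;
- **(b)** $\mathrm d_K(Z)\le K\kappa_4^{1/2}$ for $c\ge5$;
- **(c)** $\mathrm d_K(Z)\le K(|\kappa_4|+\mu^2)^{1/2}$ for $c\ge2$.

In all four bounds the exponent 1/2 is best possible, for every connected $H$.

**Theorem 2 (absolute constant).** There is an absolute constant $C$ such that $\mathrm d_K(Z)\le C\kappa_4^{1/10}$ whenever $c\ge5$. Thus $\kappa_4\to0$ implies asymptotic normality even when $H$, $G$ and $c\ge5$ all vary arbitrarily.

Say that the *fourth moment theorem holds for $(H,c)$* if $\kappa_4\to0$ implies $Z\Rightarrow\mathcal N(0,1)$ along every sequence $G_n$ in which the number of copies of $H$ tends to infinity.

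**Theorem 3 (exact threshold).** Let $H$ be connected with at least two vertices. The fourth moment theorem holds for $(H,c)$ if and only if $c\ge5$ or $H$ is a star $K_{1,k}$, $k\ge1$.

**Corollary 4.** Fix $c\ge3$ and let $r$ be bounded. Along any sequence of weights, the following are equivalent:

1. $Z\Rightarrow\mathcal N(0,1)$;
2. $\kappa_3\to0$ and $\kappa_4\to0$;
3. $\sum D_{uv}^4+C_4(D)=o\big((\sum D_{uv}^2)^2\big)$.

If they hold, then $Z$ is asymptotically normal for every fixed number of colours, including two.

Corollary 4 answers the monotonicity question of [9] for $c\ge3$ and proves the analogue of its conjecture in that range. We do not settle the conjecture itself, which concerns $c=2$.

**Methods.** The vertex-exposure martingale with a well-chosen ordering comes from [4, 5]. Positivity of Fourier coefficients was used for $c=2$ in [9]. Section 5 uses the first step of a martingale cumulant expansion, in the spirit of [7]. Section 6 uses decoupling and Taylor expansion in the style of Berkowitz [2].

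## 2. Fourier expansion

Rescale the weights so that $\sigma=1$. Constants in $\lesssim$ and $\asymp$ depend only on $r$, $c$ and any displayed subscripts.

For $\xi\in\mathbb Z_c^V$, let $\bar\xi$ be its support and let $\chi_\xi=\exp(2\pi i\sum_v\xi_vX_v/c)$. Define the subgroup
$$K_S=\Big\{\xi:\bar\xi\subseteq S,\ \sum_v\xi_v=0\Big\}.$$
Orthogonality of characters gives $I_S=|K_S|^{-1}\sum_{\xi\in K_S}\chi_\xi$. Hence
$$Z=\sum_{\xi\in\Xi}b_\xi\chi_\xi,\qquad b_\xi=b_{-\xi}=\sum_{S\supseteq\bar\xi}a_Sc^{1-|S|}\ge0,$$
where $\Xi$ is the set of nonzero vectors with coordinate sum zero. Every $\xi\in\Xi$ has $|\bar\xi|\ge2$. For $u\ne v$,
$$\sum_{\bar\xi\ni u,v}b_\xi\le d_{uv},\qquad b_\xi\ge c^{1-r}d_{uv}\quad\text{if }\xi\in\Xi,\ \bar\xi=\{u,v\}.\tag{1}$$
Since $\sum b_\xi^2=1$, it follows that
$$1\le\sum_{\{u,v\}}d_{uv}^2\lesssim1.\tag{2}$$

A function has *degree at most $m$* if all its frequencies have support of size at most $m$. We use hypercontractivity [10, Chapter 10]: such a function satisfies $\|F\|_q\le C(c,m,q)\|F\|_2$ for $2\le q<\infty$.

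The *weight* of a tuple of frequencies is the product of their coefficients $b_\xi$. A zero-sum quadruple in $\Xi$ is *irreducible* if no two of its members sum to zero. Let $\mathcal I$ be the total weight of the irreducible quadruples.

The reducible quadruples form three families, one for each pairing. Each family has weight 1, and any two intersect in weight $\sum b_\xi^4$. Bonferroni's inequality gives
$$\kappa_4\ge\mathcal I-3\sum_\xi b_\xi^4.\tag{3}$$

Given an ordering $V=\{1,\dots,n\}$, call $\max\bar\xi$ the *top* of $\xi$. Put
$$\mathcal F_k=\sigma(X_1,\dots,X_k),\quad U_k=\sum_{\max\bar\xi=k}b_\xi\chi_\xi,\quad s_k=\mathbb E[U_k^2\mid\mathcal F_{k-1}],\quad \Sigma=\sum_ks_k.$$
The $U_k$ are the martingale differences of $Z$. Moreover,
$$\Sigma-1=\sum b_\xi b_\eta\chi_{\xi+\eta},\tag{4}$$
summed over pairs with a common top $k$, with $\xi_k+\eta_k=0$, and with $\xi+\eta\ne0$.

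## 3. Five colours suffice

For sets $S_1,\dots,S_4$ and $A\subseteq[4]$, put $I_A=\prod_{i\in A}I_{S_i}$ and $K_A=\sum_{i\in A}K_{S_i}$. Call the quadruple of sets *linked* if $K_A\cap K_{A^c}\ne\{0\}$ for every nonempty proper $A\subset[4]$.

Four sets with two common vertices are linked. So are four sets containing, respectively, the supports of an irreducible quadruple $(\xi_i)$, because $0\ne\sum_{i\in A}\xi_i\in K_A\cap K_{A^c}$. Define
$$\Delta=\sum_{\text{linked}}a_{S_1}a_{S_2}a_{S_3}a_{S_4}\,\mathbb EI_{[4]}.$$
Expanding each $\mathbb EI_{[4]}$ into its nonnegative Fourier terms shows that
$$\mathcal I\le\Delta.\tag{5}$$

**Lemma 5.** Let $p=1/c\le1/5$. The joint cumulant of $I_{S_1},\dots,I_{S_4}$ is zero if the sets are not linked. Otherwise it is at least $(1-p)(1-6p+6p^2)\,\mathbb EI_{[4]}$. In particular,
$$\kappa_4\ge\tfrac4{125}\Delta.\tag{6}$$

*Proof.* The event $I_A=1$ says that $\chi_\xi=1$ for all $\xi\in K_A$, so $\mathbb EI_A=1/|K_A|$. For disjoint $A,B$ this gives
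$$x(A,B):=\frac{\mathbb EI_A\,\mathbb EI_B}{\mathbb EI_{A\cup B}}=\frac1{|K_A\cap K_B|}.$$
This ratio is at most 1 and is nonincreasing in $A$ and $B$. It is an integer power of $p$, because $\mathbb EI_A=p^{v-j}$ when the sets indexed by $A$ cover $v$ vertices and form $j$ connected components.

If $x(A,A^c)=1$, all mixed moments of the two groups of indicators factor. The groups are then independent, and the cumulant vanishes.

Now suppose the sets are linked. Then $x(A,A^c)\le p$ for every nonempty proper $A$. Put $x_i=x(\{i\},[4]\setminus\{i\})$. The moment-cumulant formula, divided by $\mathbb EI_{[4]}$, reads
$$1-\sum_ix_i-\sum_{ij|kl}x(ij,kl)\Big[2\big(1-x(i,j)\big)\big(1-x(k,l)\big)-1\Big],$$
where the last sum runs over the three pairings.

By monotonicity, the bracket is at most $g(x_i,x_k)$, where $g(x,y)=2(1-x)(1-y)-1$. Here either member of each pair may be used. Since $g>0$ on $[0,1/5]^2$, the whole expression is at least
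$$1-\sum_ix_i-p\,[g(x_1,x_3)+g(x_3,x_2)+g(x_1,x_2)].$$
On $[0,p]^4$, each partial derivative of this function is at most $-1+4p<0$. Its minimum is therefore
$$1-4p-3p\,g(p,p)=(1-p)(1-6p+6p^2)\ge\tfrac4{125}.$$
Multilinearity of cumulants gives (6). ∎

**Proof of Theorem 2.** Let
$$h_{uv}=\sum_{\bar\xi\ni u,v}b_\xi^2\le\sum_{S,S'\ni u,v}a_Sa_{S'}\,\mathbb E[I_SI_{S'}].$$
If four sets have exactly $j\ge2$ common vertices, then
$$\mathbb EI_{[4]}\ge c^{j-1}\,\mathbb EI_{\{1,2\}}\mathbb EI_{\{3,4\}}\ge\binom j2\mathbb EI_{\{1,2\}}\mathbb EI_{\{3,4\}}.$$
Hence $\sum_{\{u,v\}}h_{uv}^2\le\Delta$. For every $A\subseteq V$, Cauchy–Schwarz now gives
$$\sum_{v\in A}\ \sum_{v\in\bar\xi\subseteq A}b_\xi^2\le2\sum_{\{u,v\}\subseteq A}h_{uv}\le|A|\sqrt{2\Delta}.$$
Label the vertices from $n$ downwards, each time choosing the vertex of the remaining set $A$ that minimises the inner sum. Then $\nu_k:=\mathbb EU_k^2\le\sqrt{2\Delta}$ for all $k$, so $\sum\nu_k^2\le\sqrt{2\Delta}$.

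Separating reducible from irreducible quadruples, and using (4) and (5), we obtain
$$\sum_k\mathbb EU_k^4\le\Delta+3\sum_k\nu_k^2,\qquad\operatorname{Var}\Sigma\le\Delta+2\sum_k\nu_k^2.$$
The Heyde–Brown inequality [8] states that a centred martingale of variance one satisfies
$$\mathrm d_K(Z)\le C\Big(\sum_k\mathbb EU_k^4+\operatorname{Var}\Sigma\Big)^{1/5}$$
with $C$ absolute. Since $\mathrm d_K\le1$, we get $\mathrm d_K(Z)\le C'\Delta^{1/10}$. Apply (6). ∎

## 4. Weighted graphs with few four-cycles

In Sections 4–6 assume $\delta\le1$. Matrix norms are Hilbert–Schmidt norms. Put
$$\iota_v=\sum_ud_{uv}^2,\qquad\omega(A,J)=\sum_{u\in A,\,v\in J}d_{uv}^2.$$
By (2) and Cauchy–Schwarz, $\sum\iota_v\lesssim1$ and $\sum d_{uv}^3\lesssim\sqrt\delta$.

For $u\ne w$, choose a vertex $z(u,w)=z(w,u)$ maximising $d_{uv}d_{vw}$ over $v$. Call the path $u,v,w$ *principal* if $v=z(u,w)$. Set
$$R_{uw}=\sum_{v\ne z(u,w)}d_{uv}d_{vw},\qquad R_{uu}=0.$$
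If $y_z$ is the largest of some nonnegative numbers $y_v$, then $(\sum_{v\ne z}y_v)^2\le\sum_{v\ne v'}y_vy_{v'}$. Thus
$$\|R\|^2\le\delta.\tag{7}$$

The next lemma is a weighted form of the Kővári–Sós–Turán bound.

**Lemma 6.** For all $A,J\subseteq V$,
$$\omega(A,J)\lesssim\sqrt\delta\,\big(|J|^{1/2}+|A|^{1/2}|J|^{1/4}\big).$$

*Proof.* Entries larger than $s$ contribute at most $\delta/s^2$. Let $\tilde d$ be $d$ with these entries replaced by zero. The square of the remaining contribution is at most
$$|J|\sum_{v\in J}\Big(\sum_{u\in A}\tilde d_{uv}^2\Big)^2\le|J|\Big(\delta+\sum_{u\ne w\in A}(s^4+R_{uw}^2)\Big)\le|J|\big(2\delta+|A|^2s^4\big).$$
For nonempty $A,J$, take $s^4=\delta/(|A||J|^{1/2})$. ∎

Label the vertices from $n$ downwards, each time choosing the vertex $v$ of the remaining set $A$ that minimises $\omega(A,\{v\})$. We use this ordering from now on. With $\ell_k=\sum_{u<k}d_{uk}^2$, Lemma 6 and (2) give $\ell_k\lesssim\min(k^{-1},k^{-1/4}\sqrt\delta)$. Splitting the sum at $k=\delta^{-2/3}$, we obtain
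$$\max_k\ell_k\lesssim\sqrt\delta,\qquad\sum_k\ell_k^2\lesssim\delta^{2/3}.\tag{8}$$

Define three matrices with zero diagonal by
$$O_{uw}=\sum_{v>\max(u,w)}d_{uv}d_{vw},\qquad M_{uw}=\sum_{v>\min(u,w)}d_{uv}d_{vw},$$
$$P_{uw}=\sum_{\substack{v,x:\ u<v,\ w<x<v\\ x\ne u}}d_{uv}d_{vx}d_{xw}.$$

**Lemma 7.**

1. $\|O\|^2\lesssim\delta^{2/3}$ and $\|M\|^2\lesssim\sqrt\delta$.
2. $\sum_{u,v,w}d_{uv}d_{vw}d_{wu}\lesssim\sqrt\delta$.
3. $\sum_{u_1,u_2,u_3\text{ distinct}}\big(\sum_{v>\max u_i}d_{u_1v}d_{u_2v}d_{u_3v}\big)^2\lesssim\delta$.
4. $\|P\|^2\lesssim\delta$.

*Proof.* (1) Separating the principal paths gives $\|O\|^2\le2\delta+2\sum\ell_v^2$ and $\|M\|^2\le2\delta+4\sum\ell_v\iota_v$. Apply (8).

(2) At the cost of a factor 3, let $uw$ be the heaviest edge. Principal paths $u,v,w$ contribute at most $\sum d_{uw}^3$. The others contribute at most $\|d\|\|R\|$.

(3) Expand the square as a sum over $v,v'$. Terms with $v=v'$ contribute at most $\sum\ell_v^3\lesssim\delta$. For $v\ne v'$, the sum over $u_3$ is $O(1)$, and what remains is at most $C_4(d)$.

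(4) Paths for which $u,v,x$ or $v,x,w$ is not principal contribute, entrywise, at most $Rd+dR$. This matrix has norm $\lesssim\sqrt\delta$.

The squared norm of the rest is a sum over pairs of paths $(u,v,x,w)$ and $(u,v',x',w)$ whose two-edge subpaths are all principal. For such a pair, $v=v'$ if and only if $x=x'$. Identical paths contribute at most $\sum_{v,x}\ell_vd_{vx}^2\ell_x\lesssim\delta$.

Now suppose $v\ne v'$ and $x\ne x'$. Pairs for which $v,u,v'$ is not principal contribute at most
$$\sum_{v,v',w}R_{vv'}M_{vw}M_{v'w}\le\|R\|\|M\|^2\lesssim\delta.$$
Pairs for which $x,w,x'$ is not principal similarly contribute at most $\sum R_{xx'}M_{xu}M_{x'u}\lesssim\delta$.

In the remaining case, all six consecutive triples of the closed walk $u,v,x,w,x',v'$ are principal. Any two opposite oriented edges then determine the walk. By the AM–GM inequality, its weight is at most the average of $(d_ed_{e'})^3$ over its three pairs $e,e'$ of opposite edges. The total is therefore at most $(\sum d_{uv}^3)^2\lesssim\delta$. ∎

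## 5. Low frequencies

Put
$$Y_k=\mathbb E[\Sigma\mid\mathcal F_k]-\mathbb E[\Sigma\mid\mathcal F_{k-1}],\qquad\gamma_k=\mathbb E[U_k^3+3U_kY_k\mid\mathcal F_{k-1}],\qquad\Gamma=\sum_k\gamma_k.$$

**Lemma 8.** $\operatorname{Var}\Sigma\lesssim\delta^{2/3}$ and $\|\Gamma\|_2\lesssim\sqrt\delta$.

*Proof.* All the sums below have nonnegative Fourier coefficients, so deleting terms can only decrease their $L^2$ norms.

We use the following marking principle. Suppose $F=\sum_\alpha w_\alpha\chi_{\zeta_\alpha}$ has degree at most $3r$ and $w_\alpha\ge0$. Give each term a *mark*, which is a tuple of at most three vertices of $\bar\zeta_\alpha$. Each frequency admits $O(1)$ marks, so Cauchy–Schwarz gives
$$\|F\|_2^2\lesssim\sum_m\Big(\sum_{\alpha\text{ with mark }m}w_\alpha\Big)^2.\tag{9}$$
We bound the inner sums using (1).

*Close pairs.* Call $(\xi,\eta)$ *close* if $|\bar\xi\cap\bar\eta|\ge2$ and $\xi+\eta\ne0$. We claim that
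$$B=\sum_{\text{close}}b_\xi b_\eta\chi_{\xi+\eta}\quad\text{satisfies}\quad\|B\|_2^2\lesssim\delta.\tag{10}$$
Mark each term with two distinct vertices $u,w$ of the support of $\xi+\eta$.

Suppose neither $\bar\xi$ nor $\bar\eta$ contains both $u$ and $w$. Their common vertices then differ from $u$ and $w$, and one of these also differs from $z(u,w)$. Such terms with mark $(u,w)$ have weight at most $2R_{uw}$, which is controlled by (7).

The other terms with this mark have weight at most $2\sum_{\bar\xi\ni u,w}b_\xi h_\xi$, where $h_\xi=\sum_{\{x,y\}\subseteq\bar\xi}d_{xy}$. By Cauchy–Schwarz and (1),
$$\sum_{\{u,w\}}\Big(\sum_{\bar\xi\ni u,w}b_\xi h_\xi\Big)^2\le\sum_{\{u,w\}}d_{uw}\sum_{\bar\xi\ni u,w}b_\xi h_\xi^2=\sum_\xi b_\xi h_\xi^3\lesssim\sum_{x,y}d_{xy}^4.$$
This proves (10).

*The variance.* The close pairs in (4) are covered by (10). In any other pair, the supports meet only in their common top. Mark one further vertex from each support. The mark $(u,w)$ has weight at most $O_{uw}$, and Lemma 7(1) applies.

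*The variable $\Gamma$.* Its terms are $b_{\xi_1}b_{\xi_2}b_{\xi_3}\chi_{\xi_1+\xi_2+\xi_3}$, with bounded multiplicities. They are of two types.

- Type I: all three frequencies have top $v$, and their sum vanishes at $v$.
- Type II: $\xi_1,\xi_2$ have top $v$, while $\xi_1+\xi_2\ne0$ and $\xi_3$ have a common top $x<v$.

In neither type do two of the frequencies sum to zero. The terms in which two supports share at least two vertices are therefore dominated, coefficient by coefficient, by a constant times $BZ$. By hypercontractivity, $\|BZ\|_2\le\|B\|_4\|Z\|_4\lesssim\sqrt\delta$. So assume that any two supports share at most one vertex.

In Type I, mark one vertex other than $v$ from each support, and apply Lemma 7(3).

In Type II, we may assume by symmetry that $x\in\bar\xi_2\setminus\bar\xi_1$. If $\bar\xi_1$ and $\bar\xi_3$ share a vertex $y$, then $v,x,y$ are distinct. The total weight of these terms is $\lesssim\sqrt\delta$ by Lemma 7(2). Otherwise, mark $u\in\bar\xi_1\setminus\{v\}$ and $w\in\bar\xi_3\setminus\{x\}$. Each of these vertices lies in exactly one of the three supports. The mark has weight at most $P_{uw}$, and Lemma 7(4) finishes the proof. ∎

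**Proposition 9.** For $t\ge0$,
$$\Big|\mathbb Ee^{itZ}-e^{-t^2/2}+\frac{it^3}6\,\mathbb E[\Gamma e^{itZ}]\Big|\lesssim(t^4+t^{11})\,\delta^{2/3}.$$

*Proof.* Put $\varepsilon_k=\|U_k\|_2^4+\|Y_k\|_2^2$ and $\varepsilon=\sum\varepsilon_k$. By (1), $\|U_k\|_2^2\le\ell_k$. Thus (8) and Lemma 8 give $\varepsilon\lesssim\delta^{2/3}$.

Let $y_k=Y_k-s_k$. Hypercontractivity gives $\|U_k\|_q\lesssim_q\varepsilon_k^{1/4}$ and $\|y_k\|_q\lesssim_q\varepsilon_k^{1/2}$. It also gives
$$\sum_k\|\gamma_k\|_2\lesssim\sum_k\|U_k\|_2\,\varepsilon_k^{1/2}\le\varepsilon^{1/2}.\tag{11}$$

Let $Q_k=\operatorname{Var}(Z\mid\mathcal F_k)\ge0$. Since $\mathbb E[\Sigma\mid\mathcal F_k]=\sum_{j\le k}s_j+Q_k$, we have $Q_k-Q_{k-1}=y_k$. Define
$$\Psi_k=\exp\Big(it\sum_{j\le k}U_j-\frac{t^2}2Q_k\Big).$$
Then $\Psi_0=e^{-t^2/2}$, $\Psi_n=e^{itZ}$, and $\Psi_k=\Psi_{k-1}e^{x_k}$ with $x_k=itU_k-t^2y_k/2$.

We have $|\Psi_{k-1}e^{sx_k}|\le1$ for $0\le s\le1$. The third-order Taylor expansion of $\Psi_k$ in $x_k$ therefore has error at most $|x_k|^4/24$. On conditioning on $\mathcal F_{k-1}$, the terms of orders $t$ and $t^2$ vanish, leaving
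$$A_k:=\mathbb E[\Psi_k-\Psi_{k-1}\mid\mathcal F_{k-1}]=-\frac{it^3}6\Psi_{k-1}\gamma_k+\rho_k,\qquad\|\rho_k\|_2\lesssim(t^4+t^8)\varepsilon_k.$$
Indeed, the remainder is bounded by conditional expectations of the monomials $|tU_k|^a|t^2y_k|^b$ with $4\le a+2b\le8$. Summing over $k$,
$$\mathbb Ee^{itZ}-e^{-t^2/2}=-\frac{it^3}6\sum_k\mathbb E[\gamma_k\Psi_{k-1}]+O\big((t^4+t^8)\varepsilon\big).$$
Also, by (11),
$$\|\mathbb E[\Psi_n\mid\mathcal F_{k-1}]-\Psi_{k-1}\|_2\le\sum_j\|A_j\|_2\lesssim(t^3+t^8)\varepsilon^{1/2}.$$
Each $\gamma_k$ is $\mathcal F_{k-1}$-measurable. By (11) again, replacing every $\Psi_{k-1}$ by $\Psi_n$ costs $O(t^3(t^3+t^8)\varepsilon)$. ∎

## 6. Decay of the characteristic function

Let $\mathbb E_v$ denote averaging over $X_v$, and let $\partial_v=\mathrm{Id}-\mathbb E_v$. Call a function *invariant* if all its frequencies have coordinate sum zero. An invariant function $F$ has no frequency supported on a single vertex, so
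$$\operatorname{Var}F\le\sum_{x\ne y}\|\partial_x\partial_yF\|_2^2.\tag{12}$$

**Lemma 10.** There is $\theta_0=\theta_0(r,c)\in(0,1)$ with the following property. Let $F$ be a real invariant function of degree at most $r$, on any finite set of coordinates. Put $f_{xy}=\sum_{\bar\xi\ni x,y}|\hat F(\xi)|$ for $x\ne y$, and $f_{xx}=0$. Let $J$ be a set of coordinates with $\Lambda:=\sum_{v\in J}\|\partial_vF\|_2^2>0$. Suppose that
$$\sum_xf_{xv}^2\le\theta_0\ \ (v\in J),\qquad\|f\|^2\le\Lambda^{9/8},\qquad C_4(f)\le\Lambda^{7/4}.$$
Then for every $a>0$ and every complex $W$ of degree at most $m$,
$$|\mathbb E[We^{iF}]|\lesssim_{m,a}\Lambda^{-a}\|W\|_2.$$

*Proof.* We may assume that $\Lambda$ is large. For distinct $x,y,v$, put $f_{xyv}=\sum_{\bar\xi\ni x,y,v}|\hat F(\xi)|$, and put $f_{xyv}=0$ otherwise. Then $\sum_vf_{xyv}\le rf_{xy}$.

*Step 1: a set on which $F$ is almost additive.* Put each $v\in J$ into a set $B$ independently with probability $q=\Lambda^{-3/4}$. Consider
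$$E_1=\sum_{v\in B}\|\partial_vF\|_2^2,\qquad E_2=\sum_{v,w\in B}f_{vw}^2,\qquad E_3=\sum_{x\ne y}\Big(\sum_{v\in B}(f_{xv}f_{yv}+f_{xyv})\Big)^2.$$
The sum $E_1$ has mean $\Lambda^{1/4}$, and its independent summands are at most $\theta_0$. The mean of $E_2$ is at most $q^2\|f\|^2$. The mean of $E_3$ is $\lesssim q\|f\|^2+q^2C_4(f)$. By Chebyshev's and Markov's inequalities, we can fix $B$ with
$$E_1\ge\tfrac12\Lambda^{1/4},\qquad E_2\lesssim\Lambda^{-3/8},\qquad E_3\lesssim\Lambda^{3/8}.$$

Write $F=F_\varnothing+\sum_{v\in B}F_v+F_*$, according to whether a support meets $B$ in no vertex, in exactly $v$, or in at least two vertices. Then $\|F_*\|_2^2\le E_2$.

*Step 2: the additive part oscillates with high probability.* Put $\pi_v=1-|\mathbb E_ve^{iF_v}|^2\in[0,1]$. Apply $1-\cos y\ge y^2/2-y^4/24$ to the difference of two conditionally independent copies of $F_v$. Since $\mathbb E_vF_v=0$, this gives
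$$\pi_v\ge\Pi_v:=\mathbb E_v[F_v^2-F_v^4].$$
The function $\Pi=\sum_{v\in B}\Pi_v$ is invariant and has degree at most $4r$. We have $\|F_v\|_2^2\le\theta_0$. If $\theta_0$ is small enough, hypercontractivity therefore gives
$$\mathbb E\Pi\ge\tfrac12\sum_{v\in B}\|F_v\|_2^2\ge\tfrac12(E_1-rE_2)\ge\tfrac15\Lambda^{1/4}.$$

The function $\Pi$ depends only on coordinates outside $B$. For distinct $x,y\notin B$, split $F_v$ into four parts according to which of $x,y$ the support contains. The parts containing only $x$, only $y$, and both have sup norms at most $f_{xv}$, $f_{yv}$ and $f_{xyv}$, respectively. All four parts have bounded moments of each fixed order. The operator $\partial_x\partial_y$ kills every product that does not involve both $x$ and $y$. Hence
$$\|\partial_x\partial_y\Pi_v\|_2\lesssim f_{xv}f_{yv}+f_{xyv}.$$
By (12), $\operatorname{Var}\Pi\lesssim\Lambda^{3/8}$. Hypercontractivity then gives $\mathbb P(\Pi<\Lambda^{1/4}/10)\lesssim_j\Lambda^{-j/16}$ for every $j$. It follows that
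$$\mathbb E\exp\Big(-\tfrac12\sum_{v\in B}\pi_v\Big)\lesssim_a\Lambda^{-2a}.\tag{13}$$

*Step 3: conclusion.* Fix the variables outside $B$. The component of $\prod_{v\in B}e^{iF_v}$ with support exactly $B_1\subseteq B$ has squared norm $\prod_{v\in B_1}\pi_v\prod_{v\in B\setminus B_1}(1-\pi_v)$. Its projection onto degrees at most $m'$ thus has squared norm at most
$$2^{m'}\prod_{v\in B}(1-\pi_v/2).$$
By (13) and Cauchy–Schwarz, every $W_1$ of degree at most $m'$ satisfies
$$|\mathbb E[W_1e^{i(F-F_*)}]|\lesssim_{m',a}\Lambda^{-a}\|W_1\|_2.$$
Expand $e^{iF_*}$ to order $j-1$, and apply this bound to each $W_1=WF_*^l$ with $l<j$. By hypercontractivity, these functions have norm $\lesssim_{m,j}\|W\|_2$, and the Taylor remainder contributes $\lesssim_j\Lambda^{-3j/16}\|W\|_2$. Take $j\ge16a/3$. ∎

**Proposition 11.** There is $\theta=\theta(r,c)>0$ such that, for $1\le t\le\sqrt{\theta/\delta}$, every $a>0$ and every $W$ of degree at most $m$,
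$$|\mathbb E[We^{itZ}]|\lesssim_{m,a}t^{-a}\|W\|_2.$$

*Proof.* We first choose a small constant $\beta\le\theta_0$, and then a much smaller constant $\theta$. We may assume that $t$ is large. By (1), $\|\partial_vZ\|_2^2\asymp\iota_v$. Let $J_0=\{v:\iota_v\le\beta t^{-2}\}$.

If $\sum_{v\in J_0}\iota_v\ge1/4$, apply Lemma 10 to $F=tZ$ and $J=J_0$. Its hypotheses hold because $f\le td$ entrywise, $\Lambda\asymp t^2$, $\|f\|^2\lesssim t^2$ and $C_4(f)\le t^4\delta\le t^2$.

From now on assume $\sum_{v\in J_0}\iota_v<1/4$. We will reduce the influences by resampling a random set of vertices.

*Step 1: choosing a scale.* For $\lambda=2^j\beta t^{-2}\le t^{-4/3}$ with $j\ge1$, put
$$J_\lambda=\{v:\lambda/2<\iota_v\le\lambda\},\qquad A_\lambda=\{u:\iota_u>t^{-8/3}/\lambda\}.$$
Their sizes are $O(1/\lambda)$ and $O(t^{8/3}\lambda)$. By Lemma 6,
$$\sum_\lambda\omega(A_\lambda,J_\lambda)\lesssim\sqrt\theta\sum_\lambda\Big[(t^2\lambda)^{-1/2}+(t^{4/3}\lambda)^{1/4}\Big]\lesssim\sqrt{\theta/\beta}.$$

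Give each unordered pair $\{u,v\}$ the mass $d_{uv}^2$. The total mass is at least 1, by (2). Moreover:

- pairs meeting $J_0$ have mass less than 1/4;
- pairs with $d_{uv}^2>\beta t^{-2}$ have mass at most $\theta/\beta$;
- pairs inside $\{v:\iota_v>t^{-4/3}/2\}$ have mass $O(\sqrt\theta)$, by Lemma 6.

Every other pair has an endpoint in some $J_\lambda$, and there are $O(\log t)$ scales. If $\theta/\beta$ is small enough, there is therefore a scale $\lambda$ for which
$$\mathcal E=\{(u,v):u\notin A_\lambda,\ v\in J_\lambda,\ 0<d_{uv}^2\le\beta t^{-2}\}\quad\text{satisfies}\quad\sum_{\mathcal E}d_{uv}^2\gtrsim\frac1{\log t}.\tag{14}$$

*Step 2: resampling.* Put each $u\notin A_\lambda$ into a set $L$ independently with probability $q=\beta/(t^2\lambda)\le1/2$. Obtain $Z'$ and $W'$ from $Z$ and $W$ by replacing each $X_u$, $u\in L$, with a new independent colour $X_{u'}$. Let $F=t(Z-Z')$. For each fixed $L$, Cauchy–Schwarz and hypercontractivity give
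$$|\mathbb E[We^{itZ}]|^2\le\mathbb E[W\overline{W'}e^{iF}],\qquad\|W\overline{W'}\|_2\lesssim_m\|W\|_2^2.\tag{15}$$

The function $F$ is invariant on the enlarged set of coordinates. It has two Fourier terms, each of modulus $tb_\xi$, for every $\xi$ whose support meets $L$. Let $f$ be its matrix, as in Lemma 10. Then $f_{uu'}=0$. At two coordinates lying over distinct $x,y\in V$, the entry of $f$ is at most $2g_{xy}$, where
$$g_{xy}=t\sum_{\bar\xi\ni x,y,\ \bar\xi\cap L\ne\varnothing}b_\xi\le td_{xy}.$$
Since $\mathbb E_Lg_{xy}\le rqtd_{xy}$, we have $\mathbb E_Lg_{xy}^2\le rqt^2d_{xy}^2$. Hence
$$\mathbb E_L\|f\|^2\lesssim\lambda^{-1}.\tag{16}$$
A four-cycle contributing to $C_4(f)$ either lies over four distinct vertices of $V$, or has an opposite pair $u,u'$. Thus
$$\mathbb E_LC_4(f)\lesssim t^4\delta+qt^4\sum_{u\notin A_\lambda}\iota_u^2\lesssim t^2+t^{-2/3}\lambda^{-2}\lesssim t^{-2/3}\lambda^{-2}.\tag{17}$$

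*Step 3: many vertices now have small influence.* Let
$$J=\Big\{v\in V:\sum_xf_{xv}^2\le\theta_0\Big\},\qquad\Lambda=\sum_{v\in J}\|\partial_vF\|_2^2.$$
Fix $(u,v)\in\mathcal E$ and condition on $u\in L$. Frequencies containing $u$ contribute at most $rtd_{uv}$ to $\sum_{x\ne v}g_{xv}$. The contribution of the other frequencies is unaffected by the conditioning. Therefore
$$\mathbb E_L\Big[\sum_xf_{xv}^2\ \Big|\ u\in L\Big]\lesssim t^2d_{uv}^2+qt^2\iota_v\le2\beta,$$
with an implied constant independent of $\beta$. Choose $\beta$ so small that Markov's inequality gives $\mathbb P_L(v\in J\mid u\in L)\ge1/2$.

When $u\in L$, the frequencies with support $\{u,v\}$ contribute $\gtrsim t^2d_{uv}^2$ to $\|\partial_vF\|_2^2$, by (1). So (14) gives
$$\mathbb E_L\Lambda\gtrsim\frac{qt^2}{\log t}\gtrsim\frac1{\lambda\log t}.$$
Comparing this with (16) and (17), we can fix $L$ such that
$$\lambda^{-1}+\|f\|^2+t^{2/3}\lambda\,C_4(f)\lesssim\Lambda\log t.$$
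Also $\Lambda\le r\|F\|_2^2\lesssim t^2$. Consequently
$$\Lambda\gtrsim\frac{t^{4/3}}{\log t},\qquad\|f\|^2\lesssim\Lambda\log t,\qquad C_4(f)\lesssim t^{-2/3}\Lambda^2\log^2t\lesssim\Lambda^{5/3}\log^2t.$$
For large $t$, the hypotheses of Lemma 10 hold and $\Lambda\ge t$. Apply that lemma in (15). ∎

## 7. Proofs of Theorem 1 and Corollary 4

**The main bound.** We may assume $\delta$ is so small that
$$1\le\tau_1:=\delta^{-1/66}\le\tau:=\sqrt{\theta/\delta}.$$
Esseen's smoothing inequality gives
$$\mathrm d_K(Z)\lesssim\frac1\tau+\int_0^\tau\big|\mathbb Ee^{itZ}-e^{-t^2/2}\big|\,\frac{dt}t.$$
On $[0,\tau_1]$, use Proposition 9, Lemma 8, and Proposition 11 with $W=\Gamma$ and $a=4$. This part of the integral is
$$\lesssim\sqrt\delta\int_0^\infty\frac{t^2\,dt}{(1+t)^4}+\delta^{2/3}\tau_1^{11}\lesssim\sqrt\delta.$$
On $[\tau_1,\tau]$, use Proposition 11 with $W=1$ and $a=33$. This part is $\lesssim\tau_1^{-33}=\sqrt\delta$. Hence $\mathrm d_K(Z)\lesssim\sqrt\delta$.

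**Part (a).** Return to the unnormalised count. By (2), $\sigma^2\asymp\sum D_{uv}^2\asymp N(\mathcal Q_2^H,G)$. The quantity $\sum D_{uv}^4+C_4(D)$ counts, with bounded multiplicity, quadruples of copies of $H$ of two kinds. In the first, all four copies contain a common pair of vertices. In the second, they contain the four successive pairs of a cyclic sequence of four distinct vertices. Both kinds form good joins, and each good join arises from boundedly many quadruples. Thus $\sigma^4\delta\lesssim N(\mathcal G_H,G)$.

**Part (b).** Let $e_u$ be the unit vectors of $\mathbb Z_c^V$. Distinct vertices $u,v,w,x$ give, injectively, the irreducible quadruple
$$(e_u-e_v,\ e_v-e_w,\ e_w-e_x,\ e_x-e_u).$$
By (1) and (5),
$$C_4(d)\lesssim\mathcal I\le\Delta.\tag{18}$$
Four sets with a common pair are linked, and $\mathbb EI_{[4]}\ge c^{-4r}$. So $\sum d_{uv}^4\lesssim\Delta$ as well. For $c\ge5$, (6) now gives $\delta\lesssim\kappa_4$.

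**Part (c).** By (1), $\sum b_\xi^4\le\sum d_{uv}^4$. Combining (2), (3) and (18),
$$\delta\lesssim|\kappa_4|+\sum d_{uv}^4\lesssim|\kappa_4|+\mu^2.\tag{19}$$

**Optimality.** Let $G$ consist of $n$ disjoint copies of $H$. Then $T$ is binomial with parameters $n$ and $c^{1-r}$. It has an atom of mass $\gtrsim n^{-1/2}$, so $\mathrm d_K(Z)\gtrsim n^{-1/2}$. On the other hand, $\delta$, $|\kappa_4|$, $\mu^2$ and the ratio in (a) are all $O(1/n)$. ∎

**Proof of Corollary 4.** By hypercontractivity, every moment of $Z$ is bounded along the sequence. Uniform integrability then shows that condition 1 implies condition 2.

If $c\ge3$ and $\xi=e_u-e_v$, then $(\xi,\xi,-2\xi)$ is a zero-sum triple in $\Xi$. Positivity of the coefficients and (1) give
$$\kappa_3\gtrsim\sum d_{uv}^3\ge\mu^3.$$
By (19), condition 2 implies $\delta\to0$. By (2), this is equivalent to condition 3.

Condition 3 does not involve $c$. By Theorem 1, it implies normality for every fixed $c\ge2$. ∎

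## 8. Proof of Theorem 3

Theorem 2 covers $c\ge5$. In this section the weights are unnormalised.

**Stars.** Let $H=K_{1,k}$. Suppose $G$ has maximum degree $m$ and contains $N\ge1$ copies of $H$, so that $m\ge k$. A copy through $u$ and $v$ is centred at $u$, at $v$, or at a common neighbour. Hence $D_{uv}\lesssim m^{k-1}$. By (2),
$$\sigma^2\gtrsim N,\qquad\sigma^2\gtrsim m\binom{m-1}{k-1}^2\gtrsim m^{2k-1}.$$
It follows that
$$\mu^2\lesssim\min\big(m^{-1},\,m^{2k-2}/N\big)\le N^{-1/(2k-1)}.$$
Theorem 1(c) gives the fourth moment theorem for every $c\ge2$.

**Other graphs.** Let $H$ be connected and not a star, and let $c\in\{2,3,4\}$. We construct two graphs whose fourth cumulants cancel asymptotically.

Choose distinct vertices $a,b$ maximising the number $k\ge1$ of components of $H-\{a,b\}$. Deleting a single vertex also leaves at most $k$ components. Indeed, since $H$ is not a star, some remaining component has at least two vertices, and deleting one of them does not reduce the number of components.

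Let $B_n$ consist of $n$ copies of $H$ glued at $a$ and $b$. Every copy of $H$ in $B_n$ meets at most $k$ components of $B_n-\{a,b\}$. There are therefore $O(n^k)$ copies, and every vertex other than $a,b$ lies in $O(n^{k-1})$ of them. Choosing one copy of each component of $H-\{a,b\}$ shows that $D_{ab}\ge n^k$. Thus
$$\sigma\asymp D_{ab}\asymp n^k,\qquad\sum_{\{u,v\}\ne\{a,b\}}D_{uv}^2=O(n^{2k-1}).$$
By (1), $Z$ is within $o(1)$ in $L^2$ of the standardised indicator $I_{\{a,b\}}$. Moments converge by hypercontractivity. With $p=1/c$,
$$\kappa_4\longrightarrow\frac{1-6p+6p^2}{p(1-p)}<0.$$
So the fourth cumulant of $T(H,B_n)$ is negative and of order $n^{4k}$.

Next consider the complete graph $K_m$. The frequencies of $T(H,K_m)$ with support of size $j$ contribute $O(m^{2r-j})$ to the variance. Those with $j=2$ contribute asymptotically a positive constant times $m^{2r-2}$, and they sum to a positive multiple of the centred number of monochromatic edges. By the multinomial central limit theorem, $Z$ converges to a standardised $\chi^2_{c-1}$ variable, and again all moments converge. The third and fourth cumulants of $T(H,K_m)$ are therefore asymptotic to $\alpha_3m^{3r-3}$ and $\alpha_4m^{4r-4}$, with $\alpha_3,\alpha_4>0$.

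Choose $m_n\to\infty$ so that $\alpha_4m_n^{4r-4}$ is asymptotic to minus the fourth cumulant of $T(H,B_n)$. Let $G_n$ be the disjoint union of $B_n$ and $K_{m_n}$. Since $H$ is connected, $T(H,G_n)$ is the sum of the two independent counts. Their variances are comparable and their cumulants add, so $\kappa_4\to0$.

The third cumulant of $T(H,B_n)$ is nonnegative, by Fourier positivity. Hence $\liminf\kappa_3>0$ for $G_n$. Since $|Z|^3$ is uniformly integrable, $Z$ does not converge to $\mathcal N(0,1)$. ∎

## References

1. S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar, E. S. Roy, *Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests*, arXiv:2610.29215.
2. R. Berkowitz, *A local limit theorem for cliques in $G(n,p)$*, preprint, 2018.
3. B. B. Bhattacharya, P. Diaconis, S. Mukherjee, *Universal limit theorems in graph coloring problems with connections to extremal combinatorics*, Ann. Appl. Probab. 27 (2017), 337–394.
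4. B. B. Bhattacharya, X. Fang, H. Yan, *Normal approximation and fourth moment theorems for monochromatic triangles*, Random Structures Algorithms 60 (2022), 25–53.
5. S. Das, Z. Himwich, N. Mani, *A fourth-moment phenomenon for asymptotic normality of monochromatic subgraphs*, Random Structures Algorithms 63 (2023), 968–996.
6. X. Fang, *A universal error bound in the CLT for counting monochromatic edges in uniformly colored graphs*, arXiv:1408.0509.
7. P. K. Friz, J. Gatheral, R. Radoičić, *Forests, cumulants, martingales*, Ann. Probab. 50 (2022), 1418–1445.
8. C. C. Heyde, B. M. Brown, *On the departure from normality of a certain class of martingales*, Ann. Math. Statist. 41 (1970), 2161–2165.
9. N. Mani, D. Mikulincer, *Characterizing the fourth-moment phenomenon of monochromatic subgraph counts via influences*, arXiv:2403.14068.
10. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
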